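\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tF}{\tilde{\mathscr{F}}}
\newcommand{\Ptwo}{\mathscr{P}_2}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tsg}{\tilde{\sigma}}
\newcommand{\eps}{\varepsilon}

\title{Mean Field Games with Common Noise\\ Need Not Have a Markov Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
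\maketitle

\begin{abstract}
The master equation of a Mean Field Game with common noise assumes that a player needs to know only the time, her own state and the current distribution of the population. This is known to be true under monotonicity conditions, such as the weak monotonicity condition of Ahuja. We prove that it is false in general, even when the equilibrium is unique. In dimension one, with arbitrary positive individual and common noise, we construct smooth convex costs for which the game has exactly one equilibrium, weak solutions included. This equilibrium is strong, but its control is not a function of the current state and distribution, and its flow of distributions is not a Markov process. We also construct a linear-quadratic game which has a strong equilibrium from every initial law and a Markov equilibrium from none. Finally, we show that the Markov property of $N$-player Nash equilibria can be lost in the limit $N\to\infty$.
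\end{abstract}

\noindent\textbf{Key words.} mean field games, common noise, Markov equilibrium, master equation, forward-backward stochastic differential equations.

\smallskip
\noindent\textbf{AMS subject classifications.} 49N80, 91A16, 93E20, 60H10.

\section{Introduction}\label{sec:intro}

Mean Field Games (MFG) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria among many small players who interact through their empirical distribution. When the players are driven by independent noises, the limiting flow of distributions $(m_t)$ can be taken deterministic. Equilibria in feedback form then exist in great generality \cite{La15}.

A common noise makes $m_t$ random, and one has to decide which information the players must keep. The usual answer is that $m_t$ itself is the state of the economy, so that the equilibrium control has the form
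\begin{equation}\label{eq:markov}
\alpha_t=\Phi(t,X_t,m_t),
\end{equation}
where $X_t$ is the player's own state. The \emph{master equation} is the equation for the value function $U(t,x,m)$ that produces such a feedback. The same principle underlies the recursive equilibria computed in macroeconomics since Krusell and Smith \cite{KS}.

One of the first wellposedness theorems with common noise is due to Ahuja \cite{Ah}. He assumed that the cost is convex, has a Lipschitz gradient and is \emph{weakly monotone}, a property now also called displacement monotonicity. Ahuja, Ren and Yang \cite{ARY} added running costs and proved \eqref{eq:markov} under these assumptions. The master equation has since been solved under the Lasry--Lions condition \cite{CDLL}, under displacement monotonicity \cite{GMMZ}, under anti-monotonicity \cite{MZ}, and on short time intervals. See \cite{Be,JM,MZZ} for recent results. More generally, a feedback can be constructed when the equilibrium is unique from every initial time and every initial law \cite[Vol.~II, Ch.~4]{CD}.

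Much less is known without such structure. Carmona, Delarue and Lacker \cite{CDL} proved that \emph{weak} equilibria exist. Lacker \cite{La20} and Lacker and Le Flem \cite{LLF} proved that limits of Markovian $N$-player equilibria are weak equilibria whose controls are \emph{semi-Markov}: they may depend on the whole past of the distribution and of the common noise. In cooperative problems this dependence on the past can be removed by a mimicking theorem \cite{LSZ}. As pointed out in \cite{LLF}, it is unclear how to do so for games. Thus it has remained open whether some equilibrium of the form \eqref{eq:markov} always exists, with $\Phi$ merely measurable. A positive answer is needed for any general theory in which a possibly discontinuous solution of the master equation generates an equilibrium.

The goal of this paper is to show that the answer is negative. We prove three results.
\begin{itemize}
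\item In dimension one, with both noises nondegenerate, there is a game with smooth costs whose equilibrium is unique and strong, but is not of the form \eqref{eq:markov} (Theorem \ref{thm:main}). The running and terminal costs satisfy all of Ahuja's assumptions except weak monotonicity.
\item There is a linear-quadratic game in dimension three which is strongly solvable from every initial law, while no equilibrium from any initial law is of the form \eqref{eq:markov} (Theorem \ref{thm:lq}).
\item There is a game for which every sequence of Markovian $N$-player Nash equilibria converges to the same non-Markov flow of distributions (Theorem \ref{thm:N}).
\end{itemize}
Nonuniqueness is usually seen as the obstacle to solving the master equation, to be overcome by a selection principle. In these games no selection helps. To prove the first result we show that a large class of finite-dimensional forward-backward stochastic differential equations (FBSDEs) can be embedded exactly in a one-dimensional MFG, without creating additional equilibria (Lemma \ref{lem:embed}).

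We mention the closest earlier work. Tangpi and Wang \cite{TW} obtain Markovian equilibria in a different model, where the law is conditioned on the current value of the common noise only. Cecchin and Delarue \cite{CeD} construct weak solutions of the master equation for potential games. The papers \cite{IZ,AM} replace the value function by a set of values. Linear-quadratic games can be solvable although their Riccati equation blows up \cite{HZ}, but for constant coefficients the singular times are isolated and \eqref{eq:markov} survives. In economics, recursive equilibria are often obtained by enlarging the state space \cite{DGMM,Cao}, and there are discrete-time economies with no Markov equilibrium on the natural state space \cite{Sa,KP}. Our constructions borrow an idea from game theory: a tie at a late date may have to be broken in one particular way in order to sustain equilibrium at an earlier date \cite{SZ,HRR}. The embedding uses the linear structure of quantile functions and Nelson's splitting of a drift into current and osmotic velocities \cite{Ne}.

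Section \ref{sec:model} describes the model, and Section \ref{sec:smp} recalls the Stochastic Maximum Principle. Section \ref{sec:main} contains the three theorems and their proofs. These rest on three lemmas, which are proved in Section \ref{sec:lemmas}.

\section{Model}\label{sec:model}

Fix $T>0$, a dimension $d$, and constants $\sigma\ge0$, $\tsg>0$. The common noise $\tW$ is one-dimensional and acts along the first basis vector $e_1$. We write $\Ptwo(\R^d)$ for the probability measures with finite second moment, $W_2$ for the Wasserstein distance, and $\bar m$ for the mean of $m$. The costs $f(t,x,m)$ and $g(x,m)$ are continuous, with absolute values at most $C(1+|x|^2+\int|z|^2m(dz))$.

\subsection{$N$-player Games}\label{sec:N}
This subsection is used only in Theorem \ref{thm:N}. Let $\tW,W^1,\dots,W^N$ be independent Brownian motions, the $W^i$ being $d$-dimensional, and let $\sigma>0$. Player $i$ chooses a Borel function $\alpha^i$ of the time and of the current states $\mathbf X_t=(X^1_t,\dots,X^N_t)$, with values in a closed ball $\mathbb{A}\subset\R^d$ centered at $0$. The states are
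\[
dX^i_t=\alpha^i(t,\mathbf X_t)\,dt+\sigma\,dW^i_t+\tsg e_1\,d\tW_t,\qquad X^i_0=0.
\]
With $m^N_t=\frac1N\sum_j\delta_{X^j_t}$, player $i$ pays
\[
\E\Big[\int_0^T\Big(\tfrac12|\alpha^i(t,\mathbf X_t)|^2+f(t,X^i_t,m^N_t)\Big)dt+g(X^i_T,m^N_T)\Big].
\]
A profile is a \emph{Markovian $\eps$-Nash equilibrium} if no player can lower her cost by more than $\eps$ by changing her own function.

\subsection{MFG with Common Noise}
Since we prove nonexistence, we allow the players to share more randomness than $\tW$. A \emph{set-up} with initial law $m_0\in\Ptwo(\R^d)$ is a probability space carrying
\begin{itemize}
\item a filtration $(\tF_t)$ that satisfies the usual conditions, and an $(\tF_t)$-Brownian motion $\tW$;
\item a $d$-dimensional Brownian motion $W$ and a random variable $\xi_0$ with law $m_0$, such that $\xi_0$, $W$ and $\tF_T$ are independent.
\end{itemize}
Let $(\F_t)$ be the usual augmentation of $\tF_t\vee\sigma(\xi_0,W_s:s\le t)$, and put $\tE=\E[\,\cdot\,|\tF_T]$. By independence, for integrable $\zeta$,
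\begin{equation}\label{eq:compat}
\begin{aligned}
\tE\zeta&=\E[\zeta|\tF_t]&&\text{if $\zeta$ is $\F_t$-measurable},\\
\E[\zeta|\F_t]&=\E[\zeta|\tF_t]&&\text{if $\zeta$ is $\tF_T$-measurable}.
\end{aligned}
\end{equation}
A \emph{control} is an $(\F_t)$-progressive process with $\E\int_0^T|\alpha_t|^2dt<\infty$. Controls that agree $dt\otimes\PP$-a.e.\ are identified. The state and the cost, given an $(\tF_t)$-adapted flow $m$, are
\begin{gather*}
X^\alpha_t=\xi_0+\int_0^t\alpha_s\,ds+\sigma W_t+\tsg e_1\tW_t,\\
J(\alpha|m)=\E\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+f(t,X^\alpha_t,m_t)\Big)dt+g(X^\alpha_T,m_T)\Big].
\end{gather*}

\noindent\textbf{Problem Definition.} A control $\alpha$ is an \emph{equilibrium} if it minimizes $J(\,\cdot\,|m)$, where $m$ is the continuous version of $m_t=\Law(X^\alpha_t|\tF_t)$. It is \emph{strong} if $m$ is adapted to the augmented filtration of $\tW$, and $\alpha$ to that of $(\xi_0,W,\tW)$.

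\medskip
Strong equilibria are the solutions considered in \cite{Ah}. Equilibria on general set-ups play the role of the weak solutions of \cite{CDL,LLF}.

\begin{definition}
An equilibrium is \emph{Markov} if \eqref{eq:markov} holds $dt\otimes\PP$-a.e.\ for some Borel function $\Phi:[0,T]\times\R^d\times\Ptwo(\R^d)\to\R^d$.
\end{definition}

This asks for very little. The function $\Phi$ need not be regular, and it may depend on the initial law. In particular, the verification theorem for a solution $U$ of the master equation gives a Markov equilibrium with $\Phi=-U_x$.

\section{Stochastic Maximum Principle}\label{sec:smp}

The following conditions are those of \cite{Ah}. We impose them on $h=g$ and on $h=f(t,\cdot,\cdot)$, with a constant $C$ independent of $t$.
\begin{itemize}
\item[(A1)] $|h_x(x,m)-h_x(x',m)|\le C|x-x'|$.
\item[(A2)] $h(\cdot,m)$ is convex.
\item[(A3)] $|h_x(x,m)-h_x(x,m')|\le CW_2(m,m')$.
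\end{itemize}
We do not impose the fourth condition of \cite{Ah}, weak monotonicity, which reads
\begin{itemize}
\item[(A4)] $\E[(h_x(\xi,\Law(\xi))-h_x(\xi',\Law(\xi')))\cdot(\xi-\xi')]\ge0$ for all square integrable $\xi,\xi'$.
\end{itemize}
We call a cost \emph{smooth} if it is a $C^\infty$ function of $t$, $x$, $\bar m$ and a moment $\int\chi(z-\bar m)\,m(dz)$, where $\chi$ is a smooth function with bounded derivatives and values in a Hilbert space.

The next statement is standard. Martingales are always taken c\`adl\`ag.

\begin{theorem}\label{thm:smp}
Assume \textup{(A1)--(A3)}, and let $m$ be the conditional law flow of some control. A control $\alpha$ minimizes $J(\,\cdot\,|m)$ if and only if $\alpha=-Y$, where
\[
Y_t=\E\Big[\int_t^Tf_x(s,X^\alpha_s,m_s)\,ds+g_x(X^\alpha_T,m_T)\,\Big|\,\F_t\Big].
\]
\end{theorem}

\begin{proof}
The functional is convex. By Fubini's theorem, its derivative at $\alpha$ in the direction $\beta$ is $\E\int_0^T(\alpha_t+Y_t)\cdot\beta_t\,dt$.
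\end{proof}

If the costs are linear in $x$, then $Y$ is $(\tF_t)$-adapted by \eqref{eq:compat}. This gives the following reduction.

\begin{corollary}\label{cor:mean}
Let $f=x\cdot\bar F(t,\bar m)$ and $g=x\cdot\bar G(\bar m)$, where $\bar F,\bar G$ are continuous and uniformly Lipschitz in $\bar m$. The equilibria are the controls $\alpha=-Y$, where $(\bar X,Y)$ is a square integrable $(\tF_t)$-adapted solution of
\begin{equation}\label{eq:mean}
\begin{gathered}
\bar X_t=\bar m_0-\int_0^tY_s\,ds+\tsg e_1\tW_t,\\
Y_t=\E\Big[\int_t^T\bar F(s,\bar X_s)\,ds+\bar G(\bar X_T)\,\Big|\,\tF_t\Big].
\end{gathered}
\end{equation}
The measure $m_t$ is the law of $\xi_0-\bar m_0+\sigma W_t$ translated by $\bar X_t$.
\end{corollary}

\section{Nonexistence of Markov Equilibria}\label{sec:main}

Under (A1)--(A4) the equilibrium is unique and Markov \cite{Ah,ARY}. Our main result shows that without (A4) the first property can hold while the second fails.

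\subsection{A Unique Equilibrium with Memory}

\begin{theorem}\label{thm:main}
Let $d=1$, $\sigma,\tsg>0$ and $0<t_1<t_2<T$. There are smooth costs $f,g$ satisfying \textup{(A1)--(A3)} and a Gaussian law $m_0$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] On every set-up with initial law $m_0$ there is exactly one equilibrium $\alpha$. It is strong and has a continuous version.
\item[\textup{(ii)}] For this version and every $t\in[t_1,t_2]$, there is no Borel function $\Phi$ such that $\alpha_t=\Phi(X_t,m_t,\tW_t)$ a.s. In particular, the game has no Markov equilibrium.
\item[\textup{(iii)}] The flow $(m_t)_{0\le t\le T}$ is not a Markov process.
\end{itemize}
\end{theorem}

The proof passes through a finite-dimensional FBSDE. Let $F:[0,T]\times\R\times\R^n\to\R^n$ and $G:\R^n\to\R^n$ be of class $C^\infty_b$, that is, bounded with bounded derivatives of all orders. On a given set-up we look for $(\tF_t)$-adapted processes $(q,y)$ such that
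\begin{equation}\label{eq:red}
q_t=-\int_0^ty_s\,ds,\qquad y_t=\E\Big[\int_t^TF(s,\tW_s,q_s)\,ds+G(q_T)\,\Big|\,\tF_t\Big].
\end{equation}
The first lemma gives a system of this form with memory.

\begin{lemma}\label{lem:memory}
For $n=4$ there are $F,G\in C^\infty_b$ such that \eqref{eq:red} has exactly one solution on every set-up. This solution is continuous, and is an adapted functional of $\tW$ that does not depend on the set-up. The process $y$ is constant in time on $[t_1,t_2]$, and for no $t\in[t_1,t_2]$ is $y_t$ a.s.\ equal to a Borel function of $(\tW_t,q_t)$.
\end{lemma}

The second lemma stores the vector $q$ in the shape of a distribution on the line.

\begin{lemma}\label{lem:embed}
Let $d=1$, $\sigma,\tsg>0$, $n\ge1$ and $F,G\in C^\infty_b$. There are smooth costs satisfying \textup{(A1)--(A3)} and a centered Gaussian law $m_0$ such that, on every set-up, the equilibria are in one-to-one correspondence with the solutions of \eqref{eq:red}. For the equilibrium corresponding to $(q,y)$, the process $Z=X-\tsg\tW$ satisfies
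\begin{equation}\label{eq:corr}
\Law(Z_t|\tF_t)=\rho_{q_t},\qquad \alpha_t=b_0(Z_t,q_t)-y_t\cdot v(Z_t,q_t).
\end{equation}
Here $q$ ranges over a closed ball, and $q\mapsto\rho_q$ is a continuous injective family of centered laws. The functions $b_0$ and $v$ are Lipschitz, $v$ is bounded, and the components of $v(\cdot,q)$ are linearly independent in $L^2(\rho_q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:embed} to the system of Lemma \ref{lem:memory}. The equilibrium is then unique. By \eqref{eq:corr}, $Z$ solves a Lipschitz SDE driven by $W$ whose coefficients are continuous and adapted to $\tW$. This proves (i).

Since the laws $\rho_q$ are centered and distinct, $m_t$ and $(\tW_t,q_t)$ are Borel functions of each other. Suppose that $\alpha_t=\Phi(X_t,m_t,\tW_t)$ a.s. Then $\tE[\alpha_tv(Z_t,q_t)]$ is a function of $(\tW_t,q_t)$. On the other hand, by \eqref{eq:corr} it equals
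\[
\int b_0v\,d\rho_{q_t}-\Big(\int vv^\top d\rho_{q_t}\Big)y_t,
\]
and the matrix is invertible. So $y_t$ is a function of $(\tW_t,q_t)$, which is impossible for $t\in[t_1,t_2]$. This proves (ii).

For $t_1<t<t_2$ we have
\[
y_t=\frac{q_{t_1}-q_t}{t-t_1}=\frac{q_t-q_{t_2}}{t_2-t}.
\]
Thus $y_t$ is determined both by the past and by the future of $m$ at time $t$. The Markov property would give $y_t=\E[y_t|m_s,\,s\le t]=\E[y_t|m_t]$, which is again impossible. This proves (iii).
\end{proof}

\subsection{A Linear-Quadratic Game}
Theorem \ref{thm:main} concerns one initial law. The next result shows that the failure need not be confined to exceptional initial data.

\begin{theorem}\label{thm:lq}
Let $d=3$, $\sigma\ge0$ and $\tsg>0$. There are a smooth function $A:[0,T]\to\R^{3\times3}$ and a matrix $B$ such that the game with
\[
f(t,x,m)=x\cdot A(t)\bar m,\qquad g(x,m)=x\cdot B\bar m
\]
has the following property. For every $m_0\in\Ptwo(\R^3)$ there is a strong equilibrium, and there is no Markov equilibrium on any set-up.
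\end{theorem}

We need the fact that a feedback cannot carry memory through a nondegenerate noise.

\begin{lemma}\label{lem:drift}
Let $S$ and $\theta$ be real $(\tF_t)$-adapted processes on $[t_1,t_2]$, with $\theta$ c\`adl\`ag and $dS_t=\theta_t\,dt+\tsg\,d\tW_t$. Let $\eta$ be $\tF_{t_1}$-measurable. If $\theta_t=\Psi(t,S_t,\eta)$ $dt\otimes\PP$-a.e.\ for a Borel function $\Psi$, then $\theta_{t_1}$ is a.s.\ a Borel function of $(S_{t_1},\eta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lq}]
\emph{Step 1: the coefficients.} Fix $I=[t_1,t_2]$ with $0<t_1<t_2<T$. Choose smooth functions $u,v$ on $[0,T]$ that vanish on $I$ and satisfy $u>0$ and $v'>0$ off $I$. Let $\hat u$ and $h$ be the functions that vanish on $I$ and solve
\[
\hat u'=tu'-u,\qquad h''=2v'u.
\]
Then $h>0$ off $I$. Choose also a smooth function $k\le0$, not identically zero, with support in $(0,t_1/2)$. Let $\Xi(t)$ be the matrix with rows
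\[
r_1=(1,t,0),\qquad r_2=(u,\hat u,1),\qquad r_3=vr_2+(k,h,0).
\]
Its determinant is $-(h-tk)$, so $\Xi(t)$ is invertible exactly when $t\notin I$. Since $r_2'=u'r_1-(0,u,0)$, we find
\[
r_1''=0,\qquad r_2''=u''r_1,\qquad r_3''=(2v'u'+vu'')r_1+v''r_2+(k'',0,0).
\]
As $\Xi$ is invertible near the support of $k$, there is a smooth matrix $A$ with $\Xi''=A\Xi$ on $[0,T]$. We put $B=-\Xi'(T)\Xi(T)^{-1}$.

\emph{Step 2: all equilibria.} Let $(\bar X,Y)$ solve \eqref{eq:mean}. For fixed $t$, the function $s\mapsto\E[(\bar X_s,Y_s)|\tF_t]$ solves $x'=-y$, $y'=-Ax$ on $[t,T]$, with $y(T)=Bx(T)$. It therefore equals $(\Xi(s)c_t,-\Xi'(s)c_t)$, where $c_t=\Xi(T)^{-1}\E[\bar X_T|\tF_t]$. Taking $s=t$ and using the forward equation, we get
\begin{equation}\label{eq:c}
\bar X_t=\Xi(t)c_t,\qquad Y_t=-\Xi'(t)c_t,\qquad \Xi(t)\,dc_t=\tsg e_1\,d\tW_t,\qquad \Xi(0)c_0=\bar m_0.
\end{equation}
Conversely, every square integrable martingale $c$ that satisfies the last two relations gives a solution through the first two.

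Off $I$, the vector $\nu=\Xi^{-1}e_1$ has components
\[
\nu_1=\frac{h}{h-tk},\qquad \nu_2=\frac{-k}{h-tk},\qquad \nu_3=-u\nu_1-\hat u\nu_2 .
\]
For $t\ge t_1/2$ this is $(1,0,-u)$. We use the same formula on $I$, so that $\nu$ is smooth and $\Xi\nu=e_1$ on all of $[0,T]$. Hence
\begin{equation}\label{eq:cstrong}
c_t=\Xi(0)^{-1}\bar m_0+\tsg\int_0^t\nu(s)\,d\tW_s
\end{equation}
gives a strong equilibrium. Since $\Xi$ is invertible on $[0,t_1)$, every equilibrium satisfies \eqref{eq:cstrong} for $t<t_1$.

\emph{Step 3: no equilibrium is Markov.} Write $c=(c^{(1)},\theta,c^{(3)})$. On $I$, \eqref{eq:c} reads
\[
\bar X_t=(c^{(1)}_t+t\theta_t,\ c^{(3)}_t,\ 0),\qquad Y_t=(-\theta_t,0,0).
\]
Thus $\bar X_t=(S_t,\eta,0)$ on $I$, where $dS_t=\theta_t\,dt+\tsg\,d\tW_t$ and $\eta$ does not depend on $t$.

Suppose that the equilibrium is Markov. Applying $\tE$ to \eqref{eq:markov} shows that $Y_t$ is a function of $(t,m_t)$, and hence of $(t,\bar X_t)$, almost everywhere. By Lemma \ref{lem:drift}, $\theta_{t_1}$ is a function of $(S_{t_1},\eta)$. This pair is $\tF_{t_1-}$-measurable because $\bar X$ is continuous. Since $\theta$ is a martingale, $\theta_{t_1}=\E[\theta_{t_1}|\tF_{t_1-}]=\theta_{t_1-}$.

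Letting $t\uparrow t_1$ in \eqref{eq:cstrong}, we see that up to additive constants $\theta_{t_1}$, $S_{t_1}$ and $\eta$ are the Wiener integrals over $(0,t_1)$ of
\[
\tsg\nu_2,\qquad \tsg(\nu_1+t_1\nu_2),\qquad \tsg\nu_3 .
\]
If one coordinate of a Gaussian vector is a function of the others, it is an affine function of them. Therefore $\nu_2=a(\nu_1+t_1\nu_2)+a'\nu_3$ on $(0,t_1)$ for some constants $a,a'$. On $(t_1/2,t_1)$ this says $0=a-a'u$. As $u$ is not constant there, $a=a'=0$. Then $\nu_2\equiv0$, which contradicts $k\not\equiv0$.
\end{proof}

\begin{remark}
The solution of the Riccati equation of this game is $-\Xi'\Xi^{-1}$. It exists on $[0,t_1)$ and on $(t_2,T]$, and is undefined on the whole interval between them.
\end{remark}

\subsection{The Limit of $N$-player Games}

\begin{theorem}\label{thm:N}
Let $d=5$ and $\sigma,\tsg>0$. There are smooth costs satisfying \textup{(A1)--(A3)}, a ball $\mathbb A$, and a measure-valued process $m$ which is not Markov, such that the following holds. For any sequence of Markovian $\eps_N$-Nash equilibria with $\eps_N\to0$, the empirical flows $m^N$ converge in law to $m$ in $C([0,T];\mathscr P(\R^5))$.
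\end{theorem}

\begin{proof}
Take $F,G$ from Lemma \ref{lem:memory}. Write $x=(x^0,x')\in\R\times\R^4$, and split $\bar m$ in the same way. Set
\[
f(t,x,m)=x'\cdot F(t,\bar m^0/\tsg,\bar m'),\qquad g(x,m)=x'\cdot G(\bar m'),\qquad m_0=\delta_0 .
\]
In \eqref{eq:mean} the first component of $Y$ is zero, and the other components solve \eqref{eq:red}. So on every set-up the equilibrium is unique, and $m_t$ is the Gaussian law with mean $(\tsg\tW_t,q_t)$ and covariance $\sigma^2t\,\mathrm{Id}$. This flow is not Markov, by the proof of Theorem \ref{thm:main}(iii). Let $\mathbb A$ have radius $T\sup|F|+\sup|G|$.

We use the limit theorem of Lacker and Le Flem \cite[Theorem 2.11]{LLF}, with their exponent $p=1$. For the games of Section \ref{sec:N}, it applies when $f,g$ are continuous for the $1$-Wasserstein distance and have absolute values at most $C(1+|x|+\int|z|\,m(dz))$, as is the case here. It states that $(m^N)$ is tight, and that every limit point is the law of a flow $\mu$ of the following kind. There is a set-up in which $(\tF_t)$ is generated by $\mu$ and a $d$-dimensional Brownian motion with first component $\tW$. On it, $\mu_t=\Law(X^\alpha_t|\tF_t)$ for a control $\alpha$ that minimizes $J(\,\cdot\,|\mu)$ among the $\mathbb A$-valued controls which are Borel functions of the time, the current private state and the past of these two processes.

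For such a flow $\mu$, the unconstrained minimizer $-Y$ of Theorem \ref{thm:smp} is $(\tF_t)$-progressive and takes values in $\mathbb A$. It therefore belongs to the class just described, up to a null set. Since $J(\,\cdot\,|\mu)$ is strictly convex, $\alpha=-Y$. So $\alpha$ is an equilibrium in our sense, and $\mu$ has the law of $m$.
\end{proof}

Thus the semi-Markov controls in the limit theorem of \cite{LLF} cannot be replaced by Markov ones. For the existence of Markovian equilibria in $N$-player games with nondegenerate noise, see \cite[Vol.~I, Sect.~2.1]{CD} and \cite{HM}.

\section{Main Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:memory}}

We write $q=(z,p)$ and $y=(y^z,y^p)$ in $\R^2\times\R^2$. The construction works as follows. Early on, the noise writes a random unit vector $\kappa$ into $p$. A weighted average of the adjoint process of $z$ is then subtracted from $p$, and the terminal condition forces this adjoint process to equal $\kappa$. So $p$ returns to $0$, and $\kappa$ survives in the velocity of $z$. Finally, fresh noise blurs the position of $z$, so that $\kappa$ cannot be read from the state.

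\emph{Step 1: the coefficients.} Choose disjoint closed intervals $I_1<I_2<\dots<I_5$ in $(0,t_1)$ and a closed interval $I_6\subset(t_2,T)$. Let $k_i$ be a smooth probability density supported in $I_i$. Put $R=T+1$, and choose the following functions of class $C^\infty_b$:
\begin{itemize}
\item $\psi:\R\to[-2R,2R]$ with $\psi(x)=x$ for $|x|\le R$;
\item $\ell:\R\to\R$ with $\ell(x)=\sqrt{1-x^2}$ for $|x|\le1/2$;
\item $\Pi:\R^2\to\R^2$ with $\Pi(z)=z$ for $|z|\le2T+4R$;
\item $G_0(p)=\varrho(|p|)\,p/|p|$, where $\varrho(r)=r$ for $r\le1$ and $1<\varrho(r)<\min(r,2)$ for $r>1$.
\end{itemize}
For $|p|=r>1$ and a unit vector $\kappa$, we have $(p-G_0(p))\cdot(G_0(p)-\kappa)\ge(r-\varrho(r))(\varrho(r)-1)$. Hence, for all $p$,
\begin{equation}\label{eq:G0}
(p-G_0(p))\cdot(G_0(p)-\kappa)\ge0,\quad\text{with equality only if }|p|\le1 .
\end{equation}
Let $L=\partial_t+\frac12\partial_{xx}$ and
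\[
U(t,x)=\frac{k_1(t)\psi(x)}{4R},\qquad V(t,x)=\big(k_4(t),k_5(t)\big)\psi(x),\qquad K=\frac{k_3-k_6}{2}.
\]
We define $F=(F^z,F^p)$ and $G$ by
\[
F^z=LV,\qquad F^p=\big(LU,\ k_2'(t)\ell(p^1)\big)-K''(t)\Pi(z),\qquad G=(G_0(p),0).
\]
Finally we set
\[
\kappa^1=\int_0^TU(t,\tW_t)\,dt\in[-\tfrac12,\tfrac12],\qquad \kappa=(\kappa^1,\ell(\kappa^1)).
\]
This is a unit vector, and it is known at the end of $I_1$. It is not a.s.\ constant, because $\kappa^1$ is a nonconstant continuous functional of the Brownian path.

\emph{Step 2: reduction to one martingale.} Let $(q,y)$ be a solution, and put $\theta_t=\E[G_0(p_T)|\tF_t]$, so that $|\theta|\le2$. By It\^o's formula,
\begin{equation}\label{eq:yz}
y^z_t=\theta_t-V(t,\tW_t).
\end{equation}
Hence $|z|\le2T+4R$ and $\Pi(z)=z$. Since $K'V=0$, we have
\[
d(K\theta+K'z)=K''z\,dt+K\,d\theta .
\]
The term $-K''z$ of $F^p$ therefore contributes $K\theta+K'z$ to $y^p$. This vanishes before $I_3$. So the first component of $y^p$ equals $-U(t,\tW_t)$ before $I_3$, and $p^1=\kappa^1$ on $I_2$. It follows that
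\begin{equation}\label{eq:yp}
y^p_t=-\big(U(t,\tW_t),\ k_2(t)\ell(\kappa^1)\big)+K(t)\theta_t+K'(t)z_t .
\end{equation}
Integrating by parts and using $KV=0$, we obtain
\begin{equation}\label{eq:p}
p_t=\kappa-\int_0^Tk_3\theta\,ds\quad(t_1\le t\le t_2),\qquad p_T=\kappa+\int_0^T(k_6-k_3)\theta\,ds .
\end{equation}
Conversely, let $\theta$ be any martingale with $|\theta|\le2$, and define $(q,y)$ by \eqref{eq:yz}, \eqref{eq:yp} and $q_t=-\int_0^ty_s\,ds$. The same computation shows that $(q,y)$ solves \eqref{eq:red} provided that $\theta_T=G_0(p_T)$.

\emph{Step 3: existence and uniqueness.} The martingale $\theta_t=\E[\kappa|\tF_t]$ gives $p_T=\kappa=G_0(p_T)$, and hence a solution. Since $\tW$ is an $(\tF_t)$-Brownian motion, this martingale is a continuous adapted functional of $\tW$.

Now take any solution. After $I_1$ the process $\Delta=\theta-\kappa$ is a martingale, so $\E|\Delta_t|^2$ is nondecreasing. By \eqref{eq:p},
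\[
p_T-\theta_T=\int_0^T(k_6-k_3)\Delta\,dt-\Delta_T .
\]
Together with \eqref{eq:G0}, this gives
\begin{align*}
0\le\E[(p_T-\theta_T)\cdot\Delta_T]&=\int_0^T(k_6-k_3)\,\E|\Delta_t|^2dt-\E|\Delta_T|^2\\
&\le-\int_0^Tk_3\,\E|\Delta_t|^2dt\le0 .
\end{align*}
So all the inequalities are equalities. By the first, $|p_T|\le1$ and hence $|\theta_T|\le1$. By the last, $\Delta_t=0$ for some $t\in I_3$, and hence $\E[\theta_T\cdot\kappa]=1$. Therefore
\[
\E|\theta_T-\kappa|^2=\E|\theta_T|^2-1\le0 .
\]
This proves uniqueness. On $[t_1,t_2]$ the solution satisfies $p_t=0$ and $y_t=(\kappa,0)$.

\emph{Step 4: the state does not reveal $\kappa$.} Fix $t\in[t_1,t_2]$ and a time $s$ between $I_3$ and $I_4$. We have
\[
z_t=-\int_0^t\theta_r\,dr+\Big(\int k_4\psi(\tW)\,dr,\ \int k_5\psi(\tW)\,dr\Big).
\]
The first term is $\tF_s$-measurable and has norm at most $T$. Given $\tF_s$, the vector
\[
\Gamma=\Big(\int k_4\tW dr,\ \int k_5\tW dr,\ \tW_t\Big)
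\]
is a nondegenerate Gaussian vector. Condition further on $\Gamma=a$, where $|a_1|,|a_2|<R$. The law of $\tW$ on $[s,t]$ is then the image of Wiener measure under a continuous affine projection onto the set of paths that start at $\tW_s$ and have $\Gamma=a$. Its support is therefore this whole set, which contains a path equal to $a_1$ on $I_4$ and to $a_2$ on $I_5$. So with positive conditional probability $|\tW|<R$ on $I_4\cup I_5$, and in that case the second term of $z_t$ is $(a_1,a_2)$. Since $R=T+1$, we conclude that
\begin{equation}\label{eq:support}
\PP\big((z_t,\tW_t)\in E\,\big|\,\tF_s\big)>0\quad\text{a.s.}
\end{equation}
for every Borel set $E\subset O:=(-1,1)^2\times\R$ of positive Lebesgue measure.

Suppose that $\kappa=\Psi(z_t,\tW_t)$ a.s., and let $S\subset\R^2$ be a Borel set. One of the sets $O\cap\{\Psi\in S\}$ and $O\cap\{\Psi\notin S\}$ has positive measure. Since $\kappa$ is $\tF_s$-measurable, \eqref{eq:support} shows that $\kappa\in S$ a.s.\ or $\kappa\notin S$ a.s. Thus $\kappa$ is a.s.\ constant, a contradiction. \qed

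\subsection{Proof of Lemma \ref{lem:embed}}

Put $\lambda=\sigma^2/2$ and $\eps=\sup|F|+\sup|G|$. Dividing the state, the control and both volatilities by a constant, and the costs by its square, gives an equivalent game. So we may take $\lambda\le1$ as small as we wish. Replacing $F,G$ by $aF(t,x,q/a)$, $aG(q/a)$ multiplies the solutions of \eqref{eq:red} by $a$. So we may then take $\eps$ as small as we wish. After these reductions, $m_0$ will be the standard Gaussian law $\gamma$. Below, $C$ denotes constants that do not depend on $\lambda$, $\eps$ or the parameter $\delta$ of Step 2.

\emph{Step 1: a family of laws.} Choose $\varphi=(\varphi_1,\dots,\varphi_n)$, where the $\varphi_j\in C_c^\infty(\R)$ are orthonormal in $L^2(\gamma)$ and have mean zero. Let $h_q(x)=x+q\cdot\varphi(x)$, and fix $r>0$ such that $h_q'\ge1/2$ for $|q|\le2r$. For $q$ in $D=\{|q|\le r\}$, let $\rho_q$ be the image of $\gamma$ under $h_q$, identified with its density. These laws are centered, and they are distinct because the maps $h_q$ are increasing and distinct. Define
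\[
v(x,q)=\varphi(h_q^{-1}(x)),\qquad \chi(x,q)=\int_{-\infty}^xv(x',q)\,dx',\qquad w(x,q)=-\lambda\log\rho_q(x).
\]
Outside a fixed compact interval, $v=0$ and $\rho_q=\gamma$. Moreover $\int v\,d\rho_q=0$ and $\int vv^\top d\rho_q=\mathrm{Id}$. We have
\begin{equation}\label{eq:ids}
\partial_q\rho=-(v\rho)_x,\qquad \partial_qw=\lambda v_x-w_xv,\qquad \partial_{q_i}\chi_j+\partial_{q_j}\chi_i=-v_iv_j .
\end{equation}
The first identity is the continuity equation, and it implies the second. For the third, differentiate $v_j(h_q(x),q)=\varphi_j(x)$ to get $\partial_{q_i}v_j=-v_i\partial_xv_j$, then symmetrize and integrate in $x$.

For $\theta\in\R^n$ let
\[
b(x,q,\theta)=-w_x(x,q)-\theta\cdot v(x,q).
\]
Suppose that $\theta$ is a bounded $(\tF_t)$-progressive process and that $q_t=-\int_0^t\theta_s\,ds$ stays in $D$. Let $Z^\theta$ solve
\[
dZ^\theta_t=b(Z^\theta_t,q_t,\theta_t)\,dt+\sigma\,dW_t,\qquad Z^\theta_0=\xi_0 .
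\]
By \eqref{eq:ids}, $\rho_{q_t}$ solves the Fokker--Planck equation $\partial_t\rho=\lambda\rho_{xx}-(b\rho)_x$. The drift is Lipschitz in $x$, so this equation has only one probability solution starting from $\gamma$. Conditioning on $\tF_T$, we get
\begin{equation}\label{eq:family}
\Law(Z^\theta_t|\tF_t)=\rho_{q_t},\qquad \tE\,b(Z^\theta_t,q_t,\theta_t)=0 .
\end{equation}

\emph{Step 2: reading $q$ from a measure.} Let $\HH$ be the Hilbert space of smooth functions $\eta:D\to\R^n$ with $\|\eta\|^2=\sum_ka_k\|\eta\|^2_{H^k(D)}<\infty$. We let the weights $a_k>0$ decrease so fast that $\sum_ka_k\sup_x\|\partial_x^j\chi(x,\cdot)\|^2_{H^k(D)}<\infty$ for every $j$. Then $\HH$ embeds continuously in every $C^k(D)$, and $x\mapsto\chi(x,\cdot)$ is a $C^\infty_b$ map into $\HH$. For $m\in\Ptwo(\R)$ let $m^\circ$ be its centered translate, and put
\[
\iota(m)=\int\chi(x,\cdot)\,(m^\circ-\gamma)(dx)\in\HH,\qquad \Lambda(q)=\int\chi(x,q)\,(\rho_q-\gamma)(dx).
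\]
The map $\iota$ is Lipschitz for $W_2$, and $\|\iota(m)\|\le CW_2(m^\circ,\gamma)$. Also $\Lambda(0)=0$, and $\partial_q\Lambda(0)=\mathrm{Id}$ by \eqref{eq:ids}.

By the implicit function theorem, there are $\delta_0>0$ and $r_0\in(0,r/2)$ such that for $\|\eta\|\le\delta_0$ the equation $\eta(q)=\Lambda(q)$ has exactly one solution $q=Q_0(\eta)$ with $|q|\le r_0$. The map $Q_0$ is smooth with bounded derivatives, and $|Q_0(\eta)|\le C\|\eta\|$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. For $\delta<\delta_0$ define
\[
Q(m)=\zeta\big(\|\iota(m)\|^2/\delta^2\big)\,Q_0(\iota(m)),
\]
with $Q(m)=0$ if $\|\iota(m)\|\ge\delta$. Then $Q$ is Lipschitz for $W_2$, $|Q|\le\min(C\delta,r_0)$, and
\begin{equation}\label{eq:match}
\|\iota(m)\|\le\frac\delta2,\quad q=Q(m)\quad\Longrightarrow\quad\int\chi(x,q)\,m^\circ(dx)=\int\chi(x,q)\,\rho_q(dx).
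\end{equation}
By the uniqueness of $Q_0$, we also have $Q(m)=q$ whenever $m^\circ=\rho_q$ and $|q|\le\delta/C$.

\emph{Step 3: the costs.} Let $f_0=\frac12w_x^2-\lambda w_{xx}$. With $Q=Q(m)$, define
\begin{align*}
f(t,x,m)&=f_0(x-\bar m,Q)+F(t,\bar m/\tsg,Q)\cdot\chi(x-\bar m,Q),\\
g(x,m)&=w(x-\bar m,Q)+G(Q)\cdot\chi(x-\bar m,Q).
\end{align*}
These costs are smooth. The function $w_x/\lambda-x$ does not depend on $\lambda$, is compactly supported in $x$, and vanishes at $q=0$. Hence
\[
f_x=\lambda^2(x-\bar m)+f^\flat,\qquad g_x=\lambda(x-\bar m)+g^\flat,
\]
where $f^\flat,g^\flat$ are Lipschitz in $(x,m)$ and, if $\eps\le\lambda^2\delta$,
\begin{equation}\label{eq:flat}
|f^\flat|+|f^\flat_x|\le C\lambda^2\delta,\qquad |g^\flat|+|g^\flat_x|\le C\lambda\delta .
\end{equation}
We fix $\delta$ so that $C\delta\le1/2$ in \eqref{eq:flat}. Then (A1)--(A3) hold.

\emph{Step 4: an a priori bound.} Let $\alpha=-Y$ be an equilibrium, as in Theorem \ref{thm:smp}. Put $Z_t=X_t-\bar m_t$ and $Y^\circ=Y-\tE Y$, so that $dZ=-Y^\circ dt+\sigma\,dW$. Evaluate $f^\flat,g^\flat$ along the equilibrium, and let $f^\circ=f^\flat-\tE f^\flat$ and $g^\circ=g^\flat-\tE g^\flat$. By \eqref{eq:compat},
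\[
Y^\circ_t=\E\Big[\int_t^T(\lambda^2Z_s+f^\circ_s)\,ds+\lambda Z_T+g^\circ\,\Big|\,\F_t\Big].
\]
The process $P=Y^\circ-\lambda Z$ has drift $\lambda P-f^\circ$ and terminal value $g^\circ$. Therefore
\[
P_t=\E\Big[\int_t^Te^{-\lambda(s-t)}f^\circ_s\,ds+e^{-\lambda(T-t)}g^\circ\,\Big|\,\F_t\Big],\qquad |P_t|\le C\lambda\delta .
\]
Now $dZ=-(\lambda Z+P)\,dt+\sigma\,dW$. The Ornstein--Uhlenbeck process $Z^0$ solves the same equation with $P=0$. It has law $\gamma$ at all times and is independent of $\tF_T$. Since $|Z-Z^0|\le C\lambda\delta$, we get $\|\iota(m_t)\|\le C\lambda\delta$. We fix $\lambda$ so small that every equilibrium satisfies
\begin{equation}\label{eq:apriori}
\|\iota(m_t)\|\le\delta/2\qquad\text{for all }t .
\end{equation}
By It\^o's formula,
\[
\iota(m_t)=\int_0^t\tE\big[-(\lambda Z_s+P_s)\,v(Z_s,\cdot)+\lambda v_x(Z_s,\cdot)\big]ds .
\]
The integrand is bounded in $\HH$, because $v$ has compact support in $x$. Consequently $Q(m_t)=-\int_0^t\theta_s\,ds$ for a bounded $(\tF_t)$-progressive process $\theta$.

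\emph{Step 5: a formula for the cost.} Consider any conditional law flow $m$ such that
\[
\bar m_t=\int_0^t\bar\alpha_s\,ds+\tsg\tW_t,\qquad q_t:=Q(m_t)=-\int_0^t\theta_s\,ds,
\]
where $\bar\alpha$ and $\theta$ are $(\tF_t)$-progressive, $\bar\alpha$ is square integrable and $\theta$ is bounded. Put
\[
F_t=F(t,\bar m_t/\tsg,q_t),\qquad y_t=\E\Big[\int_t^TF_s\,ds+G(q_T)\,\Big|\,\tF_t\Big].
\]
Write an arbitrary control as $\bar\alpha+\beta$. Its state is $\bar m+Z$, where $dZ=\beta\,dt+\sigma\,dW$ and $Z_0=\xi_0$. Let $c^Z_t=\tE\chi(Z_t,q_t)$. We claim that
\begin{equation}\label{eq:cost}
J(\bar\alpha+\beta|m)=J_0+\E\int_0^T\Big[\bar\alpha_t\beta_t+\tfrac12\big(\beta_t-b(Z_t,q_t,\theta_t)\big)^2+(y_t-\theta_t)\cdot\dot c^Z_t\Big]dt,
\end{equation}
where $J_0$ does not depend on $\beta$.

To see this, let $\mathcal A=\beta\partial_x+\lambda\partial_{xx}-\theta\cdot\partial_q$, which gives the drift of a function of $(Z_t,q_t)$. By \eqref{eq:ids},
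\begin{align*}
\mathcal Aw&=\beta w_x+\lambda w_{xx}-\lambda\,\theta\cdot v_x+w_x\,\theta\cdot v,\\
\theta\cdot\mathcal A\chi&=\beta\,\theta\cdot v+\lambda\,\theta\cdot v_x+\tfrac12(\theta\cdot v)^2 .
\end{align*}
Adding these and expanding $(\beta-b)^2=(\beta+w_x+\theta\cdot v)^2$, we find
\[
\tfrac12\beta^2+f_0=\tfrac12(\beta-b)^2-\mathcal Aw-\theta\cdot\mathcal A\chi .
\]
By It\^o's formula, $\E\int_0^T\mathcal Aw\,dt=\E w(Z_T,q_T)-\E w(\xi_0,0)$, which cancels the term $w$ in $g$. It\^o's formula also gives $\dot c^Z=\tE\mathcal A\chi$, since $W$ is independent of $\tF_T$. Finally, $\dot c^Z$ is $(\tF_t)$-adapted, so Fubini's theorem yields
\[
\E\Big[\int_0^TF_t\cdot c^Z_t\,dt+G(q_T)\cdot c^Z_T\Big]=\E[y_0]\cdot c^Z_0+\E\int_0^Ty_t\cdot\dot c^Z_t\,dt .
\]
As $c^Z_0$ does not depend on $\beta$, \eqref{eq:cost} follows.

\emph{Step 6: every equilibrium solves \eqref{eq:red}.} Let $\alpha$ be an equilibrium. By Step 4, formula \eqref{eq:cost} applies to its flow, with $\bar\alpha=\tE\alpha$. Let $\beta=\alpha-\bar\alpha$ and $Z=X-\bar m$. We compare $\alpha$ with the control $\bar\alpha+b(Z^\theta,q,\theta)$. For both controls the term $\bar\alpha\beta$ in \eqref{eq:cost} has expectation zero. Moreover $c^Z=c^{Z^\theta}$, by \eqref{eq:apriori}, \eqref{eq:match} and \eqref{eq:family}. The optimality of $\alpha$ therefore gives
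\[
\E\int_0^T\big(\beta_t-b(Z_t,q_t,\theta_t)\big)^2dt\le0 .
\]
Thus $Z=Z^\theta$ and $m^\circ_t=\rho_{q_t}$.

Next, $w_x\rho=-\lambda\rho_x$ and $(f_0)_x\rho=-\lambda(w_{xx}\rho)_x$. So $w_x$ and $(f_0)_x$ have mean zero under $\rho_q$, as does $v$. Hence $\tE f_x=\tE g_x=0$ along the equilibrium, and Theorem \ref{thm:smp} gives $\bar\alpha=0$. This shows that $\bar m=\tsg\tW$.

It remains to prove that $\theta=y$. For a small real number $s$, let
\[
\theta^s=\theta-s(y-\theta),\qquad q^s=q+s\vartheta,\qquad\text{where }\vartheta_t=\int_0^t(y-\theta)\,dt' .
\]
Then $q^s$ stays in $D$. We use the control $\beta^s=b(Z^{\theta^s},q^s,\theta^s)$ in \eqref{eq:cost}. The derivatives of $b$ in $(q,\theta)$ are bounded for bounded $\theta$, so the square in \eqref{eq:cost} is $O(s^2)$. By \eqref{eq:family},
\[
c^{Z^{\theta^s}}_t=\Theta(q_t,q^s_t),\qquad\text{where }\Theta(q,q')=\int\chi(x,q)\,\rho_{q'}(dx).
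\]
The function $\Theta$ is smooth, and $\partial_{q'}\Theta(q,q)=\int vv^\top d\rho_q=\mathrm{Id}$ for every $q$. So $\Theta(q,q+s\vartheta)-\Theta(q,q)-s\vartheta$ is $s^2$ times a smooth function of $(q,\vartheta,s)$. Since $q$ and $\vartheta$ have bounded time derivatives,
\[
\dot c^{Z^{\theta^s}}=\dot c^{Z}+s(y-\theta)+O(s^2)
\]
uniformly. Therefore
\[
0\le J(\beta^s|m)-J(\alpha|m)=s\,\E\int_0^T|y_t-\theta_t|^2dt+O(s^2).
\]
Taking $s<0$ small gives $\theta=y$. So $(q,y)$ solves \eqref{eq:red}, and \eqref{eq:corr} holds with $b_0=-w_x$.

\emph{Step 7: every solution gives an equilibrium.} Let $(q,y)$ solve \eqref{eq:red}. Then $|q|\le T(1+T)\eps$. We fix $\eps\le\lambda^2\delta$ so small that the last assertion of Step 2 applies to all such $q$. Put $\alpha=b(Z^y,q,y)$, whose state is $Z^y+\tsg\tW$. By \eqref{eq:family}, its conditional law flow satisfies $\bar m_t=\tsg\tW_t$ and $Q(m_t)=q_t$. Formula \eqref{eq:cost} with $\bar\alpha=0$ and $\theta=y$ becomes
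\[
J(\beta|m)=J_0+\tfrac12\,\E\int_0^T\big(\beta_t-b(Z_t,q_t,y_t)\big)^2dt,
\]
which is minimized by $\beta=\alpha$. So $\alpha$ is an equilibrium. The maps of Steps 6 and 7 are inverse to each other, since $q_t=Q(m_t)$ in both. \qed

\subsection{Proof of Lemma \ref{lem:drift}}

Choose times $s_n\downarrow t_1$ at which $\theta_{s_n}=\Psi(s_n,S_{s_n},\eta)$ a.s. Let
\[
\tau=\inf\{t\ge t_1:|\theta_t-\theta_{t_1}|>1\}\wedge t_2 .
\]
By right continuity, $\tau>t_1$ a.s. Define
\begin{gather*}
N_n=\tsg(\tW_{s_n}-\tW_{t_1})+\int_{t_1}^{s_n\wedge\tau}\theta_t\,dt,\\
\mathcal E_n=\exp\Big(-\frac1{\tsg}\int_{t_1}^{s_n\wedge\tau}\theta_t\,d\tW_t-\frac1{2\tsg^2}\int_{t_1}^{s_n\wedge\tau}\theta_t^2\,dt\Big).
\end{gather*}
Before $\tau$ we have $|\theta|\le|\theta_{t_1}|+1$, so $\E[\mathcal E_n|\tF_{t_1}]=1$. The measure $\PP_n=\mathcal E_n\PP$ thus agrees with $\PP$ on $\tF_{t_1}$. By Girsanov's theorem, $N_n$ is independent of $\tF_{t_1}$ under $\PP_n$. Also $\mathcal E_n\to1$ a.s., and hence in $L^1$ by Scheff\'e's lemma.

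On $\{\tau>s_n\}$ we have $S_{s_n}=S_{t_1}+N_n$. Therefore $\Psi(s_n,S_{t_1}+N_n,\eta)\to\theta_{t_1}$ a.s., and so
\[
\E^{\PP_n}\big|\tanh\Psi(s_n,S_{t_1}+N_n,\eta)-\tanh\theta_{t_1}\big|\to0 .
\]
Under $\PP_n$, the conditional expectation of the first term given $\tF_{t_1}$ is a Borel function $H_n(S_{t_1},\eta)$. By Jensen's inequality, $H_n(S_{t_1},\eta)\to\tanh\theta_{t_1}$ in $L^1(\PP)$. This proves the lemma. \qed

\section{Summary and Conclusions}

We have shown that the distribution of the population is not always a sufficient state variable for a Mean Field Game with common noise. Smoothness, convexity, nondegenerate noise and uniqueness of the equilibrium do not together imply that a Markov equilibrium exists. For the games of Theorems \ref{thm:main} and \ref{thm:lq}, no Borel function of $(t,x,m)$ generates an equilibrium. Their master equations therefore have no solution in any sense that comes with a verification theorem. A structural assumption such as Ahuja's weak monotonicity is needed not only for the uniqueness of equilibria, but also for their Markov form.

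The proof of Lemma \ref{lem:memory} shows what the distribution misses. If that system is restarted at a time in $[t_1,t_2]$ from a state with $p=0$, then every constant $\theta$ in the unit disc gives a solution. Only one of these continuations is consistent with the earlier behaviour of the players. Which one it is depends on the history, and is recorded in the adjoint process.

Our examples rely on exact cancellations, and we make no claim about generic costs. They also use a running cost, as in \cite{ARY} and the last section of \cite{Ah}. We do not know whether a terminal cost alone can produce the same phenomenon.

\end{document}
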